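\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}

\begin{document}

\title{Tangencies, Quadruple Points and Fillings of Mapping Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that an immersion $i$ of a closed non-orientable surface $F$ in $\R^3$ is regularly homotopic to $i\circ h$, with $h$ a diffeomorphism of $F$. Nowik proved that in a generic regular homotopy from $i$ to $i\circ h$, the number of tangencies and the number of quadruple points both have the parity of
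$$\rank(h_*-\Id)+\ep(\det h_{**}).$$
Here $h_*$ and $h_{**}$ are the actions of $h$ on $H_1(F;\Z/2)$ and $H_1(F;\Q)$, and $\ep(1)=0$, $\ep(-1)=1$.

We give a short proof, in which both parities are computed as one characteristic number of a 4-manifold bounded by the mapping torus of $h$. It needs neither the quadratic form of $i$ nor the group of diffeomorphisms preserving that form.
\end{abstract}

\maketitle

\section{Introduction}

The parity $Q$ of the number of quadruple points in a regular homotopy of a surface in $\R^3$ was studied by Max and Banchoff \cite{mb} for the sphere and by Nowik \cite{q,a} for other surfaces. The parity $P$ of the number of tangencies appears in \cite{f}. For non-orientable surfaces, the principal result of \cite{n} is the formula for $P$ and $Q$ along a regular homotopy from $i$ to $i\circ h$ (Theorem 4.1 there, and Theorem \ref{main} below). This note gives a direct proof of it. We do not discuss the classification of higher order invariants, which \cite{n} carries over from the orientable case.

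The proof in \cite{n}, the only one we know of, is group theoretic. It finds generators for the orthogonal group of the $\Z/4$ valued quadratic form of $i$, for the mapping classes acting trivially on $H_1(F;\Z/2)$, and then for those preserving the form. Both sides of the formula are shown to be homomorphisms, and are compared in four ranges of the genus using a connected sum formula from \cite{a}. One must know beforehand that $P$ and $Q$ do not depend on the regular homotopy, which is derived from the fundamental group of the space of immersions and the case of the sphere. The equality $P=Q$ is taken from \cite{f}, where it rests on the homotopy theory of \cite{ae}.

We use none of these results. Beyond textbook material we quote two classical theorems, due to Whitney and to Lickorish (Theorems \ref{wh} and \ref{li}), neither of which concerns surfaces in $\R^3$. That $P$ and $Q$ are well defined comes out as the case $h=\Id$.

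The track of the regular homotopy is an immersion of the mapping torus $M$ of $h$, and both $P$ and $Q$ are the parity of the Euler characteristic of its double point surface (Section \ref{dbl}). We fill $M$ by a 4-manifold $W$ which maps to a disc with $k$ Lefschetz points and $\ep(\det h_{**})$ fold circles (Section \ref{fill}). The Euler characteristic is then a sum of two relative Stiefel--Whitney numbers of $W$. One counts the singularities and equals $k+\ep(\det h_{**})$, and the other equals $k+\rank(h_*-\Id)$ by Poincar\'e duality (Section \ref{form}).

Several of the ideas are borrowed. The passage to $M$ and the Morse count of tangencies are from \cite[Proposition 7.1]{f}. The relation between quadruple points and the double point surface is known \cite{ae}; we include a short proof by Whitney's congruence, a tool that goes back in this subject to Freedman's work on oriented 3-manifolds \cite{fr} (see also \cite{ak}). Computing invariants of an immersion from a singular extension over a 4-manifold is the method of Ekholm and Sz\H{u}cs \cite{es}, used in codimension one by Takase \cite{tk}. Tanabe \cite{tn} has recently systematized it by means of Kervaire's relative classes \cite{k}. Building a 4-manifold from a product of twists is Lickorish's idea \cite{l1}, and maps with Lefschetz points and fold circles appear in \cite{adk}. What we add is the choice of filling and the computation which extracts the formula from it.

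\section{The double point surface}\label{dbl}

Throughout, $F$ is a closed connected surface, $\equiv$ is congruence mod 2, and (co)homology has coefficients in $\Z/2$ unless stated otherwise. A regular homotopy $J_t:F\to\R^3$ is \emph{generic} if $J_t$ is stable (self-transverse) except at finitely many interior times, when it passes through one of the following local models at $\lambda=0$:
\begin{itemize}
\item $z=0$, \ $z=x^2\pm y^2+\lambda$ \ (a \emph{tangency});
\item $z=0$, \ $y=0$, \ $z=y+x^2+\lambda$ \ (birth or death of two triple points);
\item $x=0$, \ $y=0$, \ $z=0$, \ $z=x+y+\lambda$ \ (a \emph{quadruple point}).
\end{itemize}
Write $P(J)$ and $Q(J)$ for the numbers of tangencies and of quadruple points.

Suppose $J_0=i$ and $J_1=i\circ h$ for a diffeomorphism $h$ of $F$. We may take $J_t$ to be stationary near $t=0,1$. Let $M=F\times[0,1]/(a,1)\sim(h(a),0)$ be the mapping torus, a bundle over $S^1=\R/\Z$, and define
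$$f:M\to\R^3\times S^1,\qquad f(a,t)=(J_t(a),t).$$
The local models show that $f$ is a self-transverse immersion. Hence the set $\Sigma$ of unordered pairs $\{a,b\}\subset M$ with $a\neq b$ and $f(a)=f(b)$ is a closed surface.

For any manifold $N$, let $N^{(2)}$ be the space of unordered pairs of distinct points, and let $\mu$ be the line bundle on $N^{(2)}$ associated with the double cover by ordered pairs. A map $g:N\to\R^m$ defines a \emph{difference section} $g(a)-g(b)$ of $\mu\otimes\R^m$, whose zeros are the double points of $g$.

\begin{thm}[Whitney; see {\cite[Proposition 1]{ks}}]\label{wh}
If a closed surface $S$ is self-transversely immersed in $\R^4$, with $d$ double points and normal Euler number $e$, then $e+2d=2\chi(S)$ modulo $4$.
\end{thm}

\begin{prop}\label{pq}
$P(J)\equiv\chi(\Sigma)\equiv Q(J)$.
\end{prop}

\begin{proof}
The critical points of $t:\Sigma\to S^1$ are the tangencies, and by the first local model they are non-degenerate. So $P(J)\equiv\chi(\Sigma)$.

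Embed $\R^3\times S^1$ in $\R^4$, and let $\sigma:\Sigma\to\R^4$ be the immersion $\{a,b\}\mapsto f(a)$. Let $\nu_a$ be the normal line of $f$ at $a$. The normal space of $\sigma$ at $\{a,b\}$ is $\nu_a\oplus\nu_b$, so the normal bundle becomes trivial on a finite cover, and $e=0$. By Theorem \ref{wh}, $\chi(\Sigma)$ is congruent to the number of zeros of a small generic perturbation of the difference section of $\sigma$. Before perturbation the zero set is compact and has two parts.

The first consists of the points $\{\{a,b\},\{c,d\}\}$ with $a,b,c,d$ distinct. There are three for each quadruple point, all transverse, so they contribute $Q(J)$ mod 2.

The second is the closed curve $\Gamma$ of points $\{\{a,b\},\{a,c\}\}$, a 3-fold cover of the curve of triple points $\{a,b,c\}$. Along $\Gamma$ the two tangent planes of $\Sigma$ meet in a line and span the tangent space of the sheet through $a$. So the derivative of the section has kernel $T\Gamma$ and cokernel $\mu\otimes\nu_a$. Perturbing by a generic section of this cokernel shows that $\Gamma$ contributes $w_1(\mu)[\Gamma]+w_1(\nu_a)[\Gamma]$.

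To see that this is zero, go once around a circle of triple points. Its normal bundle $\nu_a\oplus\nu_b\oplus\nu_c$ is orientable, so the three lines return by a signed permutation matrix of determinant 1. On the part of $\Gamma$ over this circle, $w_1(\nu_a)$ counts the minus signs in the matrix. The value of $w_1(\mu)$ there is the parity of the permutation: a circuit of a component of $\Gamma$ exchanges $b$ and $c$ exactly when the permutation is the transposition fixing $a$. As the determinant is 1, the two values agree.
\end{proof}

\section{Automorphisms of $F$ and fillings of $M$}\label{fill}

From now on $F$ is non-orientable. Let $h_*$ and $h_{**}$ be the actions of $h$ on $H_1(F;\Z/2)$ and $H_1(F;\Q)$. Then $\det h_{**}=\pm1$, and we put $\ep(1)=0$, $\ep(-1)=1$.

\begin{thm}[Lickorish \cite{l1,l2}]\label{li}
The mapping class group of $\R P^2$ is trivial. For every other closed non-orientable surface, the Dehn twists along two-sided simple closed curves generate a subgroup of index 2 in the mapping class group.
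\end{thm}

We use polar coordinates $(r,t)\in[0,1]\times S^1$ on the disc $D^2$. A critical point of a map from a 4-manifold to $D^2$ is a \emph{Lefschetz point} if the map is $z_1^2+z_2^2$ in some local complex coordinates on source and target. A circle of critical points will be called a \emph{twisted fold} if it has a neighborhood
$$B^3\times[0,1]\,/\,(x,y,z,1)\sim(-x,y,z,0)$$
on which the map is $(x,y,z,t)\mapsto(c-x^2+y^2+z^2,\,t)$, where $c>0$ and $B^3$ is a small ball. Such a circle reverses the orientation of the 4-manifold.

\begin{prop}\label{W}
There are a compact connected 4-manifold $W$, a smooth map $\varphi:W\to D^2$ and an integer $k\geq0$ such that:
\begin{enumerate}
\item $\pa W=\varphi^{-1}(S^1)=M$, and $\varphi|_M$ is the bundle projection;
\item the critical set of $\varphi$ lies in the interior, and consists of $k$ Lefschetz points and $\ep(\det h_{**})$ twisted folds;
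\item $\chi(W)\equiv\chi(F)+k$.
\end{enumerate}
\end{prop}

\begin{proof}
If $h=\Id$ take $F\times D^2$. Since only the isotopy class of $h$ matters, this settles the case $F=\R P^2$.

For any other $F$ we first construct a diffeomorphism $\psi$ with $\det\psi_{**}=-1$, together with a filling. Write $F$ as the connected sum of a surface $F'$ and a Klein bottle. In a planar chart of $F'$ take two small disjoint discs, parametrized as translates of each other. Attach a 1-handle to $F'\times[0,1]$ along these discs in $F'\times1$. The tube so added is non-orientable, so we get a cobordism $V$ from $F'$ to $F$. It carries the standard Morse function $V\to[\frac12,1]$, whose only critical point is the center of the handle, where it has the form $c-x^2+y^2+z^2$.

Choose an isotopy of $F'$ which moves the two discs by translations until they have changed places. It defines a level preserving diffeomorphism of $F'\times[0,1]$, equal to the identity near $F'\times0$, which extends over the handle by $(x,y,z)\mapsto(-x,y,z)$. We obtain a diffeomorphism $\Psi$ of $V$ preserving the Morse function. Put $\psi=\Psi|_F$.

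The map $H_1(F;\Q)\to H_1(V;\Q)$ is onto, and its kernel is spanned by the belt circle of the handle, which $\psi$ fixes pointwise. In the exact sequence
$$0\to H_1(F';\Q)\to H_1(V;\Q)\to H_1(V,F';\Q)=\Q\to0,$$
$\Psi$ acts as $1$ on the left and as $-1$ on the right. Thus $\det\psi_{**}=-1$. Map the mapping torus of $\Psi$ to the annulus $\frac12\leq r\leq1$, using the Morse function as $r$, and glue in a product with fiber $F'$ over the inner disc. The result has one twisted fold and Euler characteristic $\chi(F')\equiv\chi(F)$, so it serves for $\psi$ with $k=0$.

A Dehn twist acts unipotently on $H_1(F;\Q)$, so it has determinant 1. By Theorem \ref{li}, $h$ is therefore isotopic to the product of $\psi^{\ep(\det h_{**})}$ and some number $k$ of Dehn twists. Start with the filling for $\Id$ or for $\psi$, and for each twist attach a 2-handle along the twisting curve in a fiber of the boundary, with framing $\pm1$ relative to the fiber. This extends the map over a larger disc with one more Lefschetz point, composes the monodromy with the twist, and raises $\chi$ by 1. (See \cite[\S8.2]{gs}. The construction involves only an annulus in the fiber, so orientability plays no role; cf.\ \cite[\S2]{mo}.) Finally rescale the disc.
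\end{proof}

\section{The formula for $P$ and $Q$}\label{form}

We now prove Nowik's theorem.

\begin{thm}\label{main}
Let $i$ be a stable immersion of a closed non-orientable surface $F$ in $\R^3$, and $h$ a diffeomorphism of $F$. Every generic regular homotopy $J$ from $i$ to $i\circ h$ satisfies
$$P(J)\equiv Q(J)\equiv\rank(h_*-\Id)+\ep(\det h_{**}).$$
\end{thm}

For $h=\Id$ this says that $P$ and $Q$ are even on closed regular homotopies. So for any two regularly homotopic stable immersions, their parities do not depend on the generic regular homotopy chosen. These parities are the invariants $P,Q$ of \cite{n}.

Take $W$, $\varphi$, $k$ from Proposition \ref{W}. For $r_0$ close to 1, the part of $W$ over $r\geq r_0$ is a collar $M\times[r_0,1]$. Choose a smooth map
$$G:W\to\R^3\times D^2\subset\R^5$$
whose second component is $\varphi$ and which equals $f\times\Id$ on the collar.

Let $L=\Lambda^4TW$ and $\xi=TW\oplus L$, an orientable bundle of rank 5. Along $M$, $dG$ embeds $TW$ in $\R^5$, and the normal line of $J_t(F)$ in $\R^3\times0$ is a complement. Being a complement in a trivial bundle, this line bundle is isomorphic to $L|_M$. We obtain a trivialization
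$$\theta:\xi|_M\to\R^5,\qquad \theta|_{TW}=dG,\qquad\theta(L)\subset\R^3\times0.$$
So $\xi$ descends to a bundle on $W/M$. Denote its Stiefel--Whitney classes by $u_j\in H^j(W,M)$, $1\leq j\leq4$. We identify $H^4(W,M)$ with $\Z/2$.

Write $w_j$ and $\bar w_j$ for the Stiefel--Whitney classes of $W$ and their duals. The Wu classes of $W$ are $\bar w_1=w_1$ and $\bar w_2=w_2+w_1^2$, that is,
\begin{equation}\label{wu}
\Sq^1a=\bar w_1a\ \text{ for }a\in H^3(W,M),\qquad a^2=\bar w_2a\ \text{ for }a\in H^2(W,M).
\end{equation}

The following standard way of comparing two sections will be used twice. Let $B\to W$ be a fiber bundle whose fiber is a closed manifold, let $\eta$ be a line bundle on $B$, and put $\omega=w_1(\eta)$.

\begin{lemma}\label{cmp}
Let $s_0$ and $s_1$ be sections over $B$ of $\eta\otimes\xi$ and $\eta\otimes\R^5$, with transverse zero sets $Z_0$ and $Z_1$. Assume that along $\pa B$ they have no zeros and correspond under $\theta$. Then for every $\beta\in H^{\dim B-5}(B)$,
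$$\beta[Z_0]+\beta[Z_1]=\sum_{j=1}^4\beta\,u_j\,\omega^{5-j}\,[B,\pa B].$$
The same holds with the dual bundles $\xi^*$ and $(\R^5)^*$.
\end{lemma}

\begin{proof}
On the double of $B$, glue $\xi$ over the first half to $\R^5$ over the second, using $\theta$. The resulting bundle $\hat\xi$ is pulled back from $W/M$ by collapsing the second half, so its classes are the images of the $u_j$. Extend $\eta$ and $\beta$ by the folding map to $B$. The two sections glue to a section of $\eta\otimes\hat\xi$, so $Z_0\cup Z_1$ is dual to
$$w_5(\eta\otimes\hat\xi)=\omega^5+\sum_{j=1}^4u_j\,\omega^{5-j}.$$
Multiply by $\beta$ and evaluate. The term $\beta\omega^5$ vanishes, since it is pulled back from $H^{\dim B}(B)=0$. Dualizing changes no Stiefel--Whitney class.
\end{proof}

\begin{lemma}\label{A}
$\chi(\Sigma)\equiv u_4+u_2^2$.
\end{lemma}

\begin{proof}
Let $PW$ be the bundle of lines in $TW$. Compactify $W^{(2)}$ by adding $PW$ as the set of directions in which two points can collide. The bundle $\mu$ extends, as the tautological line bundle on $PW$. Divide the difference section of $G$ by the distance $|a-b|$ measured in a Euclidean embedding of $W$. It then extends smoothly to $PW$, as $dG|_\mu\in\mathrm{Hom}(\mu,\R^5)=\mu\otimes\R^5$.

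If one point of a zero $\{a,b\}$ lies in the collar, then so does the other, with the same $r$. These zeros are transverse, stay away from $PW$, and form $\Sigma\times[r_0,1]$. Keeping the section fixed on pairs with a point near $M$, perturb it so that it and its restriction $s_1$ to $PW$ are transverse to zero. The zero set is now a compact 3-manifold with boundary $\Sigma\sqcup S$, where $S\subset PW$ is the closed surface $\{s_1=0\}$. Hence $\chi(\Sigma)\equiv\chi(S)$.

Put $\omega=w_1(\mu)$. Since $T(PW)\oplus\R\cong TW\oplus(\mu\otimes TW)$, we have $w_1(PW)=2w_1+4\omega=0$. The normal bundle of $S$ is $\mu\otimes\R^5$, so $w_1(S)=\omega|_S$ and
$$\chi(S)\equiv w_1(S)^2[S]=\omega^2[S].$$
Apply Lemma \ref{cmp} with $B=PW$, $\eta=\mu$, $\beta=\omega^2$, and with $s_0$ the inclusion $\mu\subset TW\subset\xi$, which has no zeros. Integration over the fibers of $PW$ takes $\omega^{3+m}$ to $\bar w_m$, so
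$$\omega^2[S]=u_4+u_3\bar w_1+u_2\bar w_2+u_1\bar w_3.$$
Now $u_1=0$, because $\xi$ is orientable and $H^1(W,M)\to H^1(W)$ is injective, $M$ being connected. Wu's formula $\Sq^1u_2=u_1u_2+u_3$ then gives $u_3=\Sq^1u_2$. By \eqref{wu}, $u_3\bar w_1=\Sq^1\Sq^1u_2=0$ and $u_2\bar w_2=u_2^2$.
\end{proof}

\begin{lemma}\label{B}
$u_4\equiv k+\ep(\det h_{**})$.
\end{lemma}

\begin{proof}
Let $B=W\times\R P^1$, where $\R P^1$ is the space of lines of linear functionals $\alpha$ on $\R^2$, and let $\eta$ be its tautological bundle. The assignment $\alpha\mapsto d(\alpha\circ\varphi)$ is a section of $\eta\otimes T^*W$. The local models of Section \ref{fill} show that $\alpha\circ\varphi$ is a Morse function for every $\alpha\neq0$. So this section vanishes transversely, along a closed curve $Z$ in the interior of $B$.

Choose a section $\tau$ of $\eta\otimes L^*$ which vanishes on $\pa B$ and whose restriction to $Z$ is transverse to zero. Then $s_0=(d(\alpha\circ\varphi),\tau)$ is a section of $\eta\otimes\xi^*$ with $w_1(\eta\otimes L)[Z]$ zeros mod 2. Let $s_1$ send $\alpha$ to its composition with the projection $\R^3\times\R^2\to\R^2$. It has no zeros, and it corresponds to $s_0$ along $\pa B$ because $\theta(L)\subset\R^3\times0$. As $\omega^2=0$, Lemma \ref{cmp} with $\beta=1$ gives
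$$u_4=w_1(\eta)[Z]+w_1(L)[Z].$$
A Lefschetz point $p$ gives the component $p\times\R P^1$ of $Z$, on which $\eta$ is non-trivial and $L$ is trivial. At a point of a twisted fold, the functionals which kill the image of $d\varphi$ are the multiples of the radial one. So the fold gives one component of $Z$, a copy of itself, on which $\eta$ is trivial and $L$ is non-trivial. Each component thus contributes 1.
\end{proof}

\begin{lemma}\label{C}
$u_2^2\equiv k+\rank(h_*-\Id)$.
\end{lemma}

\begin{proof}
Let $I$ be the image of $H^2(W,M)$ in $H^2(W)$. By Poincar\'e duality, the cup product form on $H^2(W,M)$ has rank $\dim I$. The image of $u_2$ in $H^2(W)$ is $w_2(TW\oplus L)=\bar w_2$, so \eqref{wu} gives $a^2=u_2a$ for all $a\in H^2(W,M)$. Modulo its radical, a symmetric form over $\Z/2$ is a sum of forms $\langle1\rangle$ and hyperbolic planes. The component of $u_2$ is the generator in each $\langle1\rangle$ and zero in each plane. Hence $u_2^2\equiv\dim I$.

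Add the dimensions in the exact sequence
$$0\to H^0(W,M)\to H^0(W)\to\cdots\to H^1(M)\to H^2(W,M)\to I\to0,$$
using $H^j(W,M)\cong H_{4-j}(W)$. This gives the classical semicharacteristic relation
$$\dim I\equiv\chi(W)+\dim H^0(M)+\dim H^1(M).$$
Here $\dim H^0(M)=1$, and the Wang sequence gives
$$\dim H^1(M)=1+\dim H_1(F)-\rank(h_*-\Id).$$
Since $\dim H_1(F)\equiv\chi(F)$ and $\chi(W)\equiv\chi(F)+k$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{pq} and Lemmas \ref{A}, \ref{B} and \ref{C},
\[
P(J)\equiv Q(J)\equiv u_4+u_2^2\equiv\big(k+\ep(\det h_{**})\big)+\big(k+\rank(h_*-\Id)\big),
\]
and the two copies of $k$ cancel.
\end{proof}

\begin{rem}
Non-orientability was used only to construct $W$. Suppose $F$ is orientable of genus $g$, so that Dehn twists generate the orientation preserving mapping classes. If $h$ preserves orientation, no folds are needed. If $h$ reverses it, start from the mapping torus of a reflection of a handlebody bounded by $F$, with an invariant Morse function having $g+1$ critical points, all on the mirror. These give $g+1$ orientation reversing fold circles, each contributing 1 in Lemma \ref{B}. So $P(J)$ and $Q(J)$ are congruent to $\rank(h_*-\Id)$ in the first case and to $\rank(h_*-\Id)+g+1$ in the second. This is the formula of \cite{a,f}, and for $g=0$ it contains the theorem of \cite{mb} that every sphere eversion has a quadruple point.
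\end{rem}

\begin{thebibliography}{MMM}

\bibitem[Ak]{ak} P. M. Akhmet'ev: ``An elementary proof of the Freedman immersion theorem.'' \emph{St. Petersburg Math. J.} 7 (1996) 749--754.

\bibitem[AE]{ae} M. A. Asadi-Golmankhaneh, P. J. Eccles: ``Double point self-intersection surfaces of immersions.'' \emph{Geom. Topol.} 4 (2000) 149--170.

\bibitem[ADK]{adk} D. Auroux, S. K. Donaldson, L. Katzarkov: ``Singular Lefschetz pencils.'' \emph{Geom. Topol.} 9 (2005) 1043--1114.

\bibitem[ES]{es} T. Ekholm, A. Sz\H{u}cs: ``Geometric formulas for Smale invariants of codimension two immersions.'' \emph{Topology} 42 (2003) 171--196.

\bibitem[F]{fr} M. H. Freedman: ``Quadruple points of 3-manifolds in $S^4$.'' \emph{Comment. Math. Helv.} 53 (1978) 385--394.

\bibitem[GS]{gs} R. E. Gompf, A. I. Stipsicz: \emph{4-Manifolds and Kirby Calculus.} Graduate Studies in Mathematics 20, Amer. Math. Soc. (1999).

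\bibitem[KS]{ks} T. K\'alm\'an, A. Sz\H{u}cs: ``On double points of immersed surfaces.'' \emph{Topology Appl.} 123 (2002) 131--134.

\bibitem[K]{k} M. A. Kervaire: ``Relative characteristic classes.'' \emph{Amer. J. Math.} 79 (1957) 517--558.

\bibitem[L1]{l1} W. B. R. Lickorish: ``Homeomorphisms of non-orientable two-manifolds.'' \emph{Proc. Cambridge Philos. Soc.} 59 (1963) 307--317.

\bibitem[L2]{l2} W. B. R. Lickorish: ``On the homeomorphisms of a non-orientable surface.'' \emph{Proc. Cambridge Philos. Soc.} 61 (1965) 61--64.

\bibitem[MB]{mb} N. Max, T. Banchoff: ``Every sphere eversion has a quadruple point.'' In \emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press (1981) 191--209.

\bibitem[MO]{mo} M. Miller, B. Ozbagci: ``Lefschetz fibrations on nonorientable 4-manifolds.'' arXiv:2012.04253.

\bibitem[N1]{q} T. Nowik: ``Quadruple points of regular homotopies of surfaces in 3-manifolds.'' \emph{Topology} 39 (2000) 1069--1088.

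\bibitem[N2]{a} T. Nowik: ``Automorphisms and embeddings of surfaces and quadruple points of regular homotopies.'' \emph{J. Differential Geom.} 58 (2001) 421--455.

\bibitem[N3]{f} T. Nowik: ``Formulae for order one invariants of immersions and embeddings of surfaces.'' arXiv:math/0305070.

\bibitem[N4]{n} T. Nowik: ``Immersions of non-orientable surfaces.'' arXiv:math/0310025.

\bibitem[Tk]{tk} M. Takase: ``An Ekholm--Sz\H{u}cs-type formula for codimension one immersions of 3-manifolds up to bordism.'' \emph{Bull. London Math. Soc.} 39 (2007) 39--45.

\bibitem[Tn]{tn} M. Tanabe: ``Thom polynomials relative to prescribed maps around the boundary.'' arXiv:2603.15010.

\end{thebibliography}

\end{document}
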